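\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}
\begin{center}
{\Large\bf A dispersion relation from causality and an exact Omn\`es
representation for $K\to\pi\pi$ decay amplitudes}
\vskip 2cm
{\bf Abstract}
\end{center}
We prove a dispersion relation for the $K\to\pi\pi$ matrix element of the weak
hamiltonian, as a function of the energy $E$ of two back-to-back pions. The kaon
is at rest and all three hadrons remain on their mass shell. The proof is
nonperturbative and rests on microcausality and the hadron spectrum, within the
Lehmann-Symanzik-Zimmermann framework. The amplitude is analytic and polynomially
bounded in the $E$-plane cut along real $|E|\ge 2m_\pi$. Elastic unitarity then
leads to an Omn\`es representation in which no partial wave and no inelastic
channel is neglected. The kinematics is the one used in lattice calculations. We
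show that the physical amplitude is recovered from its values at $n$ unphysical
energies with an error that falls geometrically in $n$, at a rate which is optimal
up to a power of $n$.
\newpage
\setcounter{page}{1}

\section{Introduction}

The $\Delta I=1/2$ rule and the ratio $\epsilon'/\epsilon$ both require a
calculation of the $K\to\pi\pi$ amplitudes that includes the rescattering of the
pions. Euclidean correlators at large times give direct access only to the
threshold \cite{MaTe}. This obstacle is overcome by finite-volume methods
\cite{LeLu,LMST}, which are now applied at physical quark masses
\cite{RBC20,RBC23}. The energy of the two pions is then fixed by the size of the
box, and in general it differs from the kaon mass. In Ref.~\cite{RBC23} the
physical point is reached by a linear interpolation, whose error has to be
estimated.

Dispersion relations are the natural tool for such a step. Omn\`es representations
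\cite{Omnes} modelled on the scalar form factor were used in \cite{Truong,PaPi},
and their reliance on an off-shell kaon was criticized in \cite{BuCo}. In
Ref.~\cite{BuCo1} the weak hamiltonian carries a lightlike momentum, and coupled
equations are obtained by neglecting the absorptive parts of the $D$ and higher
waves. Bourrely, Caprini and Micu \cite{BCM} used the Lehmann-Symanzik-Zimmermann
(LSZ) formalism \cite{LSZ} to continue the amplitude in the two-pion energy and in
the mass of one pion. They obtained a sum of two Omn\`es representations, with the
inelastic cuts described by conformal mappings.

In all these works the analyticity is assumed, and Ref.~\cite{BCM} explicitly
leaves its proof open. None of the representations comes with an error bound, and
the one of Ref.~\cite{BCM} can be matched to lattice configurations only
approximately. In this paper we remove these limitations by a different
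continuation, in which both pions are reduced and their energies are varied
together. Our main result is that the resulting on-shell amplitude is analytic in a
plane with two real cuts, Eq.~(\ref{dr}), and has the exact Omn\`es representation
(\ref{main}). To our knowledge, no dispersion relation for this decay has been
proved before from the general principles of field theory.

Section 2 contains the hypotheses and the proof of the dispersion relation. In
Section 3 we derive the Omn\`es representation and bound the error made in passing
from unphysical energies to the physical one. In Section 4 we compare with earlier
treatments and discuss the lattice input.

\section{LSZ reduction and dispersion relations}

We write $m=m_\pi$ and $M=m_K$, take the kaon at rest, $p=(M,{\bf 0})$, and define
for $I=0,2$ and $E>2m$
\begin{equation}\label{A}
A_I(E)=\langle(\pi(k_1)\pi(k_2))_I;{\rm out}|O(0)|K^0(p)\rangle\,,\qquad
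k_{1,2}=\Big(\frac E2,\,\pm{\bf e}\sqrt{\frac{E^2}{4}-m^2}\,\Big).
\end{equation}
The states are normalized covariantly and ${\bf e}$ is a unit vector. The operator
$O$ is the pseudoscalar part of any of the local operators in the weak hamiltonian.
Its phase is chosen so that time reversal relates the ``in'' and ``out'' matrix
elements by complex conjugation. The decay amplitude is $A_I(M)$.

By rotational invariance (\ref{A}) does not depend on ${\bf e}$, so the pions are
in a pure $S$-wave. With $t=(p-k_1)^2$, $u=(p-k_2)^2$ and $q=k_1+k_2-p$, the
invariants are
\begin{equation}\label{inv}
s=E^2,\qquad t=u=M^2+m^2-ME,\qquad q^2=(E-M)^2 .
\end{equation}
At $E=-2m$ they reach simultaneously their thresholds $4m^2$, $(M+m)^2$ and
$(M+2m)^2$. This coincidence is what makes the proof possible.

We make the following hypotheses.
\begin{enumerate}
\item[(i)] The operator $O$ and the interpolating pion fields $\phi^a$ are Wightman
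fields. Their covariant retarded and advanced products exist as tempered
distributions, with the usual supports and algebraic relations, and the LSZ
reduction formulae hold \cite{LSZ,EGS}.
\item[(ii)] The strong interactions conserve $P$, $C$, $T$, isospin and
strangeness.
\item[(iii)] Apart from the vacuum and the pion, nonstrange states have mass at
least $2m$. Apart from the kaon, states of unit strangeness have mass at least
$M+m$, and at least $M+2m$ if $J^P=0^-$.
\item[(iv)] $\langle0|O(0)|K^0\rangle=0$.
\end{enumerate}
Hypothesis (iii) expresses the absence of bound states, since a $\pi K$ pair with
$J=0$ has positive parity. Condition (iv) is arranged by subtracting from $O$ a
multiple of $\bar s\gamma_5d$. This density is a total divergence and does not
contribute at $E=M$ \cite{Bern}. Below, $C$ and $N$ denote constants that may
increase from one formula to the next.

\subsection{Reduction of both pions}

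Let $B_1=\phi^a(x_1)$, $B_2=\phi^b(x_2)$ and $B_3=O(x_3)$, the symmetric projection
of $a,b$ on isospin $I$ being understood. For a permutation $(i,j,l)$ of $(1,2,3)$,
and with $\theta_{jl}=\theta(x_j^0-x_l^0)$, the advanced and retarded products are
\begin{align}
a_i&=\theta_{jl}\theta_{li}\,[B_j,[B_l,B_i]]+(j\leftrightarrow l)\,,\nonumber\\
r_i&=\theta_{lj}\theta_{il}\,[B_j,[B_l,B_i]]+(j\leftrightarrow l)\,.
\end{align}
By causality, $a_i$ ($r_i$) vanishes unless $x_j-x_i$ and $x_l-x_i$ lie in the
closed forward (backward) light cone. The Jacobi identity gives
\begin{equation}\label{diff}
a_i-r_j=\big[B_l,\,\theta_{ji}[B_j,B_i]\big]\,.
\end{equation}
We set $x_3=0$ and define, for arbitrary $k_1$ and $k_2$,
\begin{equation}\label{ft}
\tilde a_i=-(m^2-k_1^2)(m^2-k_2^2)\int{\rm d}x_1{\rm d}x_2\,
e^{ik_1x_1+ik_2x_2}\langle0|a_i|K^0(p)\rangle\,,
\end{equation}
and likewise $\tilde r_i$. On the mass shell, the LSZ formulae identify
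$\tilde a_3$ with $\langle\pi\pi;{\rm out}|O|K^0\rangle$ and $\tilde r_3$ with
$\langle\pi\pi;{\rm in}|O|K^0\rangle$.

Let $y_j={\rm Im}\,k_j$, and let $V_\pm$ be the open light cones. The support
properties imply holomorphy in the tubes
\begin{align}
\tilde a_3:&\quad y_1\in V_+,\ \ y_2\in V_+\,,\nonumber\\
\tilde r_1:&\quad y_1+y_2\in V_+,\ \ y_2\in V_-\,,\label{tubes}\\
\tilde r_2:&\quad y_1+y_2\in V_+,\ \ y_1\in V_-\,.\nonumber
\end{align}
The functions $\tilde r_3$, $\tilde a_1$, $\tilde a_2$ are holomorphic in the
opposite tubes.

We now insert intermediate states in the outer commutator of (\ref{diff}). With
$k_3=p-k_1-k_2$, they carry momentum $k_l$ when $B_l$ stands on the left, and
$p-k_l$ when it stands on the right. The vacuum and the one-pion and one-kaon
states drop out:
\begin{itemize}
\item For $l=1,2$, the pion is removed by the factor $m^2-k_l^2$, while
$\langle0|\phi|0\rangle$ and $\langle K|\phi|K\rangle$ vanish by parity.
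\item For $l=3$, the kaon and the vacuum are removed by (iv), and
$\langle0|\phi\phi|\pi\rangle$ vanishes by $G$-parity.
\end{itemize}
Let $V(a)$ be the set of forward momenta of mass at least $a$. By (iii), the
difference $\tilde a_i-\tilde r_j$ vanishes unless
\begin{align}
k_l\in V(2m)\quad&{\rm or}\quad p-k_l\in V(M+m) &&(l=1,2)\,,\label{s12}\\
k_3\in V(M+2m)\quad&{\rm or}\quad k_1+k_2\in V(2m) &&(l=3)\,.\label{s3}
\end{align}
None of these conditions can be met if both pion energies are smaller than $m$ in
modulus. Following the chain $a_3,r_1,a_2,r_3$, we find
\begin{equation}\label{U0}
\tilde a_3=\tilde r_3\qquad{\rm in}\quad U_0=\{|k_1^0|<m,\ |k_2^0|<m\}\,.
\end{equation}
The conditions (\ref{s12}) also fail near every physical configuration. Therefore
\begin{equation}\label{U1}
\tilde a_3=\tilde r_1=\tilde r_2\,,\quad \tilde r_3=\tilde a_1=\tilde a_2
\qquad{\rm in}\quad U_1=\{k_j^0>0,\ k_j^2<4m^2,\ j=1,2\}\,.
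\end{equation}

We shall use the edge-of-the-wedge theorem in the following form (\cite{Eps} and
Sec.~8.4 of \cite{Hor}). Suppose that a distribution on an open set is the common
boundary value of functions holomorphic in tubes over several open convex cones,
with at most power growth at the boundary. Let $\Gamma$ be an open convex cone
whose closure, apart from the origin, lies in the convex hull of these cones. Then,
near each point of the set, the distribution is the boundary value of a function
holomorphic for small imaginary parts in $\Gamma$, again with power growth. If two
of the cones are opposite, the function is holomorphic in a full complex
neighbourhood.

\subsection{Continuation towards the mass shell}

Let $f_+(\omega,k)$ and $f_-(\omega,k)$ be the restrictions of $\tilde a_3$ and
$\tilde r_3$ to $k_{1,2}=(\omega,\pm k{\bf e})$. They are holomorphic for
$\pm{\rm Im}\,\omega>|{\rm Im}\,k|$ and even in $k$. The mass shell is
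$\omega^2-k^2=m^2$, with $E=2\omega$.

The phase in (\ref{ft}) becomes $\omega\tau-k\zeta$, where $\tau=x_1^0+x_2^0$ and
$\zeta={\bf e}\cdot({\bf x}_1-{\bf x}_2)$. On the supports of $a_3$ and $r_3$ one
has $\pm\tau\ge|{\bf x}_1|+|{\bf x}_2|\ge|\zeta|$, so the other six coordinates run
over a compact set. Hence $f_\pm$ are the Laplace transforms of tempered
distributions in $(\tau,\zeta)$ supported in $\pm\tau\ge|\zeta|$. By (\ref{U0}) and
the edge-of-the-wedge theorem, $f_+$ and $f_-$ have the same boundary values for
$-m<\omega<m$.

It is convenient to replace them by
\begin{equation}\label{F}
F_\pm(\omega,k)=\left(\frac{3m^2}{4m^2+k^2-\omega^2}\right)^{\nu}f_\pm(\omega,k)\,.
\end{equation}
The new factor equals one on the mass shell and is regular for $-m<\omega<m$ and
real $k$. In coordinate space it is a convolution with the $\nu$-fold retarded
(advanced) Green function of mass $2m$ in two dimensions. This kernel is supported
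in the same cone and has $\nu-2$ continuous, polynomially bounded derivatives. For
$\nu$ large enough we have therefore
\begin{equation}
F_\pm=\int{\rm d}\tau\,{\rm d}\zeta\,e^{i\omega\tau-ik\zeta}v_\pm(\tau,\zeta)\,,
\qquad |v_\pm|\le C(1+|\tau|)^N,
\end{equation}
where $v_\pm$ are continuous, even in $\zeta$, and zero outside
$\pm\tau\ge|\zeta|$.

Define $g(\omega,\zeta)=\int{\rm d}\tau\,e^{i\omega\tau}v_\pm(\tau,\zeta)$ for
$\pm{\rm Im}\,\omega>0$. For each $\zeta$ the two boundary values agree on
$(-m,m)$. Thus $g$ is holomorphic in the $\omega$-plane cut along real
$|\omega|\ge m$. The support of $v_\pm$ gives
\begin{equation}\label{g}
|g(\omega,\zeta)|\le C(1+|\zeta|)^N\big(1+|{\rm Im}\,\omega|^{-N}\big)\,
e^{-|{\rm Im}\,\omega||\zeta|}\,.
\end{equation}

The existence of the gap improves the exponent. We map the cut plane onto the disk
$|w|<1$ by
\begin{equation}\label{w}
\omega=\frac{2mw}{1+w^2}\,,\qquad
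\mu\equiv\sqrt{m^2-\omega^2}=m\,\frac{1-w^2}{1+w^2}\,.
\end{equation}
We have
\begin{gather}
{\rm Im}\,\omega=2m\,{\rm Im}\,w\,\frac{1-|w|^2}{|1+w^2|^2}\,,\qquad
{\rm Re}\,\mu=m\,\frac{1-|w|^4}{|1+w^2|^2}\,,\nonumber\\
\mu\pm i\omega=m\,\frac{1\pm iw}{1\mp iw}\,.\label{ident}
\end{gather}
It follows that $|{\rm Im}\,\omega|\ge\frac m2|{\rm Im}\,w|(1-|w|)$ and
${\rm Re}\,\mu-|{\rm Im}\,\omega|\le2m(1-|w|)$.

We need an elementary estimate. If $h(w)$ is holomorphic in the unit disk and
$L\ge0$, then
\begin{equation}\label{lemma}
|h(w)|\le\frac{K\,e^{L(1-|w|)}}{|{\rm Im}\,w|^N(1-|w|)^N}
\quad\Longrightarrow\quad
|h(w)|\le\frac{2\cdot16^NK(1+L)^N}{(1-|w|)^{2N}}\,.
\end{equation}
To prove it at a point $w_1$, choose $\rho$ with $1-\rho=(1-|w_1|)/(2+2L)$, so that
$\rho\ge1/2$. On the circle $|w|=\rho$ one has $|1-w^2/\rho^2|\le4|{\rm Im}\,w|$.
Hence $h(w)(1-w^2/\rho^2)^N$ is bounded there by $4^NKe^{1/2}(1-\rho)^{-N}$. By the
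maximum principle the same bound holds at $w_1$, where
$|1-w_1^2/\rho^2|\ge(1-|w_1|)/2$. This proves (\ref{lemma}).

We apply it to $h=e^{\mu|\zeta|}g$, with $L=2m|\zeta|$, and obtain from (\ref{g})
\begin{equation}\label{h}
g(\omega,\zeta)=e^{-\mu|\zeta|}h(w,\zeta)\,,\qquad
|h(w,\zeta)|\le\frac{C(1+|\zeta|)^N}{(1-|w|)^N}\,.
\end{equation}
Consequently $F_+$ and $F_-$ are parts of a single function,
\begin{equation}\label{Phi}
F=\Phi(w,\mu+ik)+\Phi(w,\mu-ik)\,,\qquad
\Phi(w,\lambda)=\int_0^\infty{\rm d}\zeta\,e^{-\lambda\zeta}h(w,\zeta)\,,
\end{equation}
which is holomorphic in the domain
\begin{equation}\label{D}
{\cal D}=\{\,|w|<1,\ \ |{\rm Im}\,k|<{\rm Re}\,\mu\,\}\,.
\end{equation}
The mass shell $k=i\mu$ lies on the boundary of ${\cal D}$. In the variable
$\lambda=\mu+ik$ it is the point $\lambda=0$. The second term of (\ref{Phi}), which
is $\Phi(w,2\mu-\lambda)$, is regular there. It remains to continue the first term.

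\subsection{Continuation onto the mass shell}

We first reach a small part of the mass shell, by means of (\ref{U1}). The convex
hull of the cones of $\tilde r_1$ and $\tilde r_2$ is the whole set
$y_1+y_2\in V_+$. Indeed, any point of this set is the midpoint of
$(y_1+n,y_2-n)$ and $(y_1-n,y_2+n)$, which belong to the two cones when $n$ is a
large vector along the time axis.

Fix any $\bar\omega>m$ and put $\bar k=\sqrt{\bar\omega^2-m^2}$. By the
edge-of-the-wedge theorem, $F_+$ continues to
\begin{equation}\label{W}
{\cal W}=\{\,|\omega-\bar\omega|<\varepsilon,\ \ |k-\bar k|<\varepsilon,\ \
|{\rm Im}\,k|<\beta\,{\rm Im}\,\omega\,\}\,,
\end{equation}
where $\beta$ can be arbitrarily large if $\varepsilon$ is small enough. For
$\omega$ near $\bar\omega$ in the upper half-plane,
$i\mu=\sqrt{\omega^2-m^2}$ has an imaginary part of order ${\rm Im}\,\omega$. So
${\cal W}$ contains these points of the mass shell. At fixed $\omega$, the sections
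of ${\cal W}$ and ${\cal D}$ are convex sets in the $k$-plane, and they share a
real interval on which both functions equal $F_+$. The two continuations therefore
agree on the overlap.

It follows that $\Phi(w,\lambda)$ extends holomorphically to a neighbourhood of
$\lambda=0$ for all $w$ in some small closed disk $\Delta$, centred at a point
$w_0$. We now show that this property spreads to the whole unit disk. We expand
\begin{equation}\label{b}
\Phi=\sum_{n\ge0}b_n(w)\Big(1-\frac\lambda m\Big)^n,\qquad
b_n(w)=\frac1{n!}\int_0^\infty{\rm d}\zeta\,(m\zeta)^ne^{-m\zeta}h(w,\zeta)\,.
\end{equation}
The coefficients are holomorphic in $w$, and (\ref{h}) implies
\begin{equation}\label{b1}
|b_n(w)|\le C(n+1)^N(1-|w|)^{-N}\,.
\end{equation}
The closed disk $|\lambda-m|\le m$ lies in ${\rm Re}\,\lambda>0$, except for the
point $\lambda=0$. For $w\in\Delta$ the function $\Phi$ is thus holomorphic and
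uniformly bounded in a slightly larger disk. Cauchy's inequality gives, for some
$\gamma>0$,
\begin{equation}\label{b2}
|b_n(w)|\le Ce^{-\gamma n}\,,\qquad w\in\Delta\,.
\end{equation}

Let $w'=(w-w_0)/(1-w_0^*w)$. The ratio of $1-|w'|$ to $1-|w|$ is bounded above and
below, and $\Delta$ contains a disk $|w'|\le\rho_0$. For $|w'|>\rho_0$ we apply
Hadamard's three-circle theorem, with (\ref{b2}) on the circle of radius $\rho_0$
and (\ref{b1}) on the circle of radius $\rho_1=(1+|w'|)/2$. The bound (\ref{b2})
enters with the exponent
\begin{equation}
\frac{\ln(\rho_1/|w'|)}{\ln(\rho_1/\rho_0)}\ge\frac{1-|w'|}{2\ln(1/\rho_0)}\,.
\end{equation}
Hence there is a $\gamma'>0$ such that, in the whole unit disk,
\begin{equation}\label{b3}
|b_n(w)|\le C(n+1)^N(1-|w|)^{-N}e^{-\gamma'n(1-|w|)}\,.
\end{equation}
The series (\ref{b}) therefore converges locally uniformly for
$|1-\lambda/m|<e^{\gamma'(1-|w|)}$, a region that contains $\lambda=0$ for every
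$w$. We may now define
\begin{equation}\label{Adef}
A_I(E)=F(\omega,i\mu)=\sum_{n\ge0}b_n(w)+\Phi(w,2\mu)\,,\qquad E=2\omega\,.
\end{equation}

This function is holomorphic for $|w|<1$. By (\ref{b3}), (\ref{h}) and
${\rm Re}\,\mu\ge m(1-|w|)/4$, it is bounded by $C(1-|w|)^{-N}$. From (\ref{w}) and
(\ref{ident}), $1-|w|\ge m|{\rm Im}\,\omega|/(4|\omega|^2)$ when $|w|\ge1/2$. Thus
\begin{equation}\label{poly}
|A_I(E)|\le C(1+|E|)^N\big(1+|{\rm Im}\,E|^{-N}\big)\,.
\end{equation}
Since $\bar\omega$ was arbitrary, (\ref{Adef}) coincides with the local
continuation (\ref{W}) above every point of the right-hand cut. So $A_I(E+i0)$ is
the matrix element (\ref{A}) for all $E>2m$. The same argument with $\tilde r_3$,
$\tilde a_1$, $\tilde a_2$ shows that $A_I(E-i0)$ is the matrix element with ``in''
pions. Time reversal then gives $A_I(E^*)=A_I(E)^*$.

We have proved that, under the hypotheses (i)--(iv), {\em the matrix element
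(\ref{A}) is the boundary value of a real analytic function in the $E$-plane cut
along $E\le-2m$ and $E\ge2m$, which obeys the bound (\ref{poly})}. By Cauchy's
theorem it satisfies a dispersion relation with finitely many subtractions,
\begin{equation}\label{dr}
A_I(E)=P_I(E)+\frac{E^N}{\pi}\left(\int_{2m}^\infty+\int_{-\infty}^{-2m}\right)
\frac{{\rm Im}\,A_I(E'+i0)\,{\rm d}E'}{E'^N(E'-E)}\,.
\end{equation}
Here $P_I$ is a real polynomial, and the integrals are understood in the sense of
distributions. There are no anomalous thresholds and no complex singularities. An
analytic function is fixed by its boundary values on an interval, so $A_I(E)$ is
independent of the choice of interpolating field in the entire plane.

\section{Omn\`es representations}

In this section we use in addition elastic unitarity for $2m<E<4m$, an interval
that contains $E=M$. We assume the usual regularity in this region. The $S$-wave
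phase shift $\delta_0^I(s)$ is smooth on $(4m^2,16m^2)$, H\"older continuous up to
the ends, and zero at threshold. The matrix element (\ref{A}) stays bounded as
$E\to2m$.

\subsection{Amplitude $A_I(E)$}

Watson's theorem \cite{Watson} states that the $S$-wave ``out'' and ``in'' matrix
elements differ by the factor $e^{2i\delta_0^I}$. This is an identity between
distributions in the total momentum $(P^0,{\bf P})$ of the pions, and we must check
that it can be evaluated at ${\bf P}=0$. Keep ${\bf P}$ and the decay angles real,
and give $P^0$ a small imaginary part. Then $y_1+y_2=({\rm Im}\,P^0,{\bf 0})$ and
$|y_j|\le C|{\rm Im}\,P^0|$, so the point lies in the local domain that follows
from (\ref{U1}). The matrix elements are therefore distributions in $P^0$ that
depend smoothly on ${\bf P}$ and on the angles. At ${\bf P}=0$ only the $S$-wave is
present, and we obtain the exact relation
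\begin{equation}\label{wat}
A_I(E+i0)=e^{2i\delta_0^I(E^2)}A_I(E-i0)\,,\qquad 2m<E<4m\,.
\end{equation}
It contains no inhomogeneous term.

We extend $\delta_0^I$ above $16m^2$ as any real H\"older continuous function that
vanishes at large $s$, and introduce
\begin{equation}\label{Om}
\Omega_I(s)=\exp\left[\frac s\pi\int_{4m^2}^\infty
\frac{\delta_0^I(s')\,{\rm d}s'}{s'(s'-s)}\right],\qquad
G_I(E)=\frac{A_I(E)}{\Omega_I(E^2)}\,.
\end{equation}
Both $\Omega_I$ and $1/\Omega_I$ are bounded in the cut plane, so $G_I$ obeys
(\ref{poly}). By (\ref{wat}) its two boundary values agree on $(2m,4m)$, and it is
holomorphic across this interval. The point $E=2m$ is then at most an isolated
singularity. The estimate (\ref{lemma}) with $L=0$, applied in small disks centred
on the real axis, shows that $G_I$ grows there at most as a power of $1/|E-2m|$. A
pole is excluded because the amplitude is bounded at threshold.

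Thus $G_I$ is holomorphic in the plane cut along $E\le-2m$ and $E\ge E_{in}$, with
$E_{in}=4m$. Following the method of conformal mappings \cite{CiFi,BCM}, we define
\begin{equation}\label{z}
z(E)=\frac{\xi(M)-\xi(E)}{\xi(M)+\xi(E)}\,,\qquad
\xi(E)=\sqrt{\frac{E_{in}-E}{E+2m}}\,.
\end{equation}
This maps the cut plane onto $|z|<1$, with $z(M)=0$. The inverse map is
$E=-2m+(E_{in}+2m)/(1+\xi^2)$, where $\xi=\xi(M)(1-z)/(1+z)$. It satisfies
$|E|\le C/(1-|z|)$ and $|{\rm Im}\,E|\ge|{\rm Im}\,z|(1-|z|)/C$. Regarding $G_I$ as
a function of $z$, and using (\ref{lemma}) once more, we find
\begin{equation}\label{Gb}
|G_I(z)|\le C(1-|z|)^{-N}\,.
\end{equation}
From now on $C$ and $N$ denote the constants of this inequality. Cauchy's
inequality on the circle $|z|=n/(n+1)$ bounds the Taylor coefficients of $G_I$, and
we arrive at
\begin{equation}\label{main}
A_I(E)=\Omega_I(E^2)\sum_{n\ge0}c_n^{(I)}[z(E)]^n\,,\qquad
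|c_n^{(I)}|\le e\,C\,(n+1)^N .
\end{equation}
The coefficients are real. The series converges in the whole cut plane of $G_I$,
which includes the elastic region. All crossed-channel and inelastic effects are
contained in it, and the physical amplitude is
$A_I(M)=\Omega_I(M^2+i0)\,c_0^{(I)}$.

\subsection{Physical amplitude $A_I(M)$}

Suppose that the amplitude is known at $n$ distinct energies $E_j\ne M$ in
$(-2m,4m)$. Then the real numbers $G_I(z_j)$ are known, where $z_j=z(E_j)$. For
$\max|z_j|<\rho<1$ we form the Blaschke product
\begin{equation}
Q_\rho(z)=\prod_{j=1}^n\frac{\rho\,(z-z_j)}{\rho^2-z_jz}\,,
\end{equation}
which has unit modulus on $|z|=\rho$. The residue theorem applied to
$G_I/(zQ_\rho)$ gives
\begin{equation}\label{int}
c_0^{(I)}=\sum_{j=1}^n\kappa_jG_I(z_j)+R\,,\qquad
R=\frac{Q_\rho(0)}{2\pi i}\oint_{|z|=\rho}\frac{G_I(z)\,{\rm d}z}{z\,Q_\rho(z)}\,,
\end{equation}
with the weights
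\begin{equation}
\kappa_j=\Big(1-\frac{z_j^2}{\rho^2}\Big)\prod_{l\ne j}
\frac{z_l\,(1-z_jz_l/\rho^2)}{z_l-z_j}\,.
\end{equation}
The remainder obeys
\begin{equation}\label{R}
|R|\le\max_{|z|=\rho}|G_I|\;\prod_{j=1}^n\frac{|z_j|}{\rho}\,.
\end{equation}
If the energies stay in a closed subinterval of $(-2m,4m)$, we may take
$\rho=n/(n+1)$ for $n$ large enough. Then (\ref{Gb}) yields
\begin{equation}\label{err}
\Big|\frac{A_I(M)}{\Omega_I(M^2+i0)}-\sum_{j=1}^n\kappa_jG_I(z_j)\Big|
\le e\,C\,(n+1)^N\prod_{j=1}^n|z_j|\,.
\end{equation}
The error falls geometrically, and the weights do not involve $C$ or $N$.

The rate cannot be improved on the basis of (\ref{Gb}). The two functions
$\pm CQ_1(z)$ satisfy that bound and vanish at all the $z_j$, yet they differ by
$2C\prod|z_j|$ at the origin. No formula that uses only these data and (\ref{Gb})
can therefore guarantee an error below $C\prod|z_j|$. This is the classical
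argument of optimal recovery \cite{Osip}.

Two further points are useful in applications. The first concerns errors in the
input. Let two functions obeying (\ref{Gb}) differ by at most $\epsilon$ on a real
segment $J$ inside $|z|<\rho$. By the two-constants theorem they differ at the
origin by at most
\begin{equation}\label{hold}
\epsilon^{\vartheta}\,\big[2C(1-\rho)^{-N}\big]^{1-\vartheta},
\end{equation}
where $\vartheta>0$ is the harmonic measure of $J$, seen from the origin, in the
disk slit along $J$. Errors thus propagate as a power of $\epsilon$, even when $J$
lies entirely below threshold.

The second concerns the multi-pion cut, which starts close to $M$ but is expected
to be weak. It can be isolated, if we assume for this purpose that the matrix
elements are continuous in $E$ up to $2M$ and that the phase is H\"older continuous
there. We write the elastic $S$-matrix element as $\eta\,e^{2i\delta_0^I}$, use this
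phase in (\ref{Om}) up to $s=4M^2$, and set $E_{in}=2M$ in (\ref{z}). For nodes
below $4m$ and $\rho>z(4m)$, the remainder in (\ref{int}) acquires the additional
term
\begin{equation}\label{R4}
R_{in}=\frac{Q_\rho(0)}{\pi}\int_{z(4m)}^{\rho}
\frac{{\rm Im}\,G_I(x+i0)\,{\rm d}x}{x\,Q_\rho(x)}\,.
\end{equation}
Let $X^2(E)$ be the total rate into four or more pions, normalized so that the
two-pion rate is $|A_I|^2$. Unitarity and the Schwarz inequality give
$|A_I-\eta\,e^{2i\delta_0^I}A_I^*|^2\le(1-\eta^2)X^2$. The left-hand side is at
least $(1+\eta)^2[{\rm Im}(e^{-i\delta_0^I}A_I)]^2$, so that
\begin{equation}\label{luk}
|{\rm Im}\,G_I|\le\sqrt{\frac{1-\eta}{1+\eta}}\;\frac{X}{|\Omega_I|}\,.
\end{equation}
This is the analogue of the {\L}ukaszuk inequality for the pion form factor
\cite{Luk}. It shows that (\ref{R4}) is suppressed both by the $\pi\pi$
inelasticity and by the multi-pion rate.

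\section{Discussion}

The representation (\ref{main}) has the same structure as the one proposed in
Ref.~\cite{BCM} at physical pion mass, namely an Omn\`es factor times a conformal
series. The continuation is different, and its domain of analyticity is now proved.
The two-variable representation of \cite{BCM} rests on a further statement, that
the $s$-channel spectral function is independent of the pion virtuality $k_1^2$.
This does not follow from the LSZ formalism and unitarity alone. The spectral
function contains $\langle\pi(k_2)|(\partial^2+m^2)\phi|\pi\pi\rangle$. In a
Lagrangian model, replacing $\phi^a$ by $\phi^a+\alpha\,\phi^a\phi^b\phi^b$ leaves
the $S$-matrix unchanged. At lowest order, however, it adds to this matrix element
a term proportional to $\alpha(m^2-k_1^2)$, so the statement cannot hold for both
fields. In (\ref{main}) no such ambiguity arises.

For the same reason, the objection of Ref.~\cite{BuCo} to an off-shell kaon does
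not apply here. Keeping only $c_0^{(I)}$ in (\ref{main}) gives a pure Omn\`es
dependence on the energy, of the type used in \cite{Truong,PaPi}, and the higher
coefficients are the exact correction to it.

In Ref.~\cite{BuCo1} the condition $q^2=0$ makes the amplitude depend on the decay
angle. The partial waves are then coupled and must be truncated. On the line
(\ref{inv}) only one partial wave exists, and Eq.~(\ref{wat}) is exact. In return,
Refs.~\cite{BuCo1,BCM} express part of the crossed-channel contribution through the
$\pi K$ phase shifts. Here that contribution belongs to the left-hand cut and
remains in the coefficients.

The tools of Section 2 are classical. The use of the gap goes back to the proofs of
forward dispersion relations \cite{Sym}. The domain (\ref{D}) is of the
Jost-Lehmann-Dyson type \cite{JLD}, and a maximum principle argument related to
ours appears in \cite{Fred}. The local step (\ref{W}) follows Bros, Epstein and
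Glaser \cite{BEG}, and the passage from (\ref{b2}) to (\ref{b3}) is a quantitative
form of the Hartogs-Bremermann continuity theorem \cite{Brem}. Dispersion relations
with several reduced particles were considered long ago for production processes
\cite{Prod}. What is new is that these tools suffice for $K\to\pi\pi$, because on
the line (\ref{inv}) the gap is exactly as wide as the pion mass shell requires.

We turn to the lattice input. In the elastic region, finite-volume calculations at
zero total momentum give the matrix element (\ref{A}) itself, up to exponentially
small corrections, whether or not $E=M$ \cite{LeLu,LMST}. Results from different
levels, volumes and boundary conditions can therefore be combined in (\ref{int}).
As an illustration, the $I=0$ calculation of Ref.~\cite{RBC23} has, in lattice
units, $m=0.13944$, $M=0.50189$ and the levels $0.27060$ and $0.5349$. The first
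level lies slightly below threshold, where the finite-volume formula is used in its
analytically continued form. Equation (\ref{z}) gives
\begin{center}
\begin{tabular}{c|ccc}
$E_{in}$ & $z_1$ & $z_2$ & $|z_1z_2|$\\ \hline
$4m$ & $-0.46$ & $0.23$ & $0.11$\\
$2M$ & $-0.18$ & $0.027$ & $0.005$
\end{tabular}
\end{center}
In the second line the term (\ref{R4}) must be added. The products in the last
column are kinematical factors, which multiply the size of $G_I$ in (\ref{R}). We
have proved that $C$ and $N$ are finite but have not computed them, so a numerical
error bar still requires a bound on $G_I$.

A second kind of input is available below threshold. In $U_0$ each of the operator
products in (\ref{diff}) vanishes separately. The advanced function there equals
the time-ordered one, and the standard Wick rotation applies. For real $|E|<2m$
consider the Euclidean correlator
\begin{equation}
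{\cal C}_I(E,\zeta)=\int{\rm d}x_1{\rm d}x_2\,\delta(\zeta-x_1^3+x_2^3)\,
e^{E(x_1^4+x_2^4)/2}\,\langle0|T\phi(x_1)\phi(x_2)O(0)|K^0\rangle\,,
\end{equation}
with the same prescription at coinciding points as in Section 2. Its Fourier
transform in $\zeta$ is $f(E/2,k)/(\mu^2+k^2)^2$, where $f$ is the common
continuation of $f_\pm$ and $\mu=\sqrt{m^2-E^2/4}$. We showed that $f$ is
holomorphic for $|{\rm Im}\,k|<\mu$ and at $k=i\mu$. Hence
\begin{equation}\label{eucl}
A_I(E)=\lim_{\sigma\to\mu^-}(\mu^2-\sigma^2)^2
\int{\rm d}\zeta\,e^{\sigma\zeta}\,{\cal C}_I(E,\zeta)\,,\qquad -2m<E<2m\,.
\end{equation}
There is no conflict with Ref.~\cite{MaTe}, since the pion momenta are imaginary.

Together with (\ref{err}) and (\ref{hold}), Eq.~(\ref{eucl}) determines the physical
amplitude from the phase shift and from infinite-volume Euclidean correlators at
long spatial distances. The methods of Refs.~\cite{BrHa,PaTa} also avoid the
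finite-volume formalism, and they apply at any energy. They proceed through smeared
spectral densities, with an asymptotic expansion \cite{BrHa} or with wave packets
\cite{PaTa}. The present method is limited to the elastic region, but there it
gives the amplitude at a sharp energy through a convergent expansion. We have not
studied the statistical precision that (\ref{eucl}) would require.

\section{Conclusions}

We proved that the $K\to\pi\pi$ matrix element, with the kaon at rest and the pions
back to back, satisfies a dispersion relation in the two-pion energy. The
hypotheses are the LSZ framework, the symmetries of the strong interactions and the
absence of bound states. They are assumed for QCD, as in the classical proofs for
scattering amplitudes. With elastic unitarity and the usual regularity at
threshold, the dispersion relation becomes the exact Omn\`es representation
(\ref{main}), which involves only on-shell quantities. It connects lattice results
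at unphysical energies to the decay amplitude with the geometric error bound
(\ref{err}). A first-principles evaluation of the constants in this bound, and the
inclusion of isospin breaking, remain open.

\end{document}
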